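# The fast signal diffusion limit in Keller–Segel(–fluid) systems: the exact range of exponents and optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the limit $\varepsilon\searrow0$ in Keller–Segel(–Navier)–Stokes systems with matrix-valued sensitivity, a source term and signal equation $\varepsilon c_t+u\cdot\nabla c=\Delta c-c+n$. Wang, Winkler and Xiang obtained convergence along subsequences in convex domains $\Omega\subset\mathbb R^N$. They assumed a uniform bound for the velocity, and one for $\nabla c_\varepsilon$ in $L^\lambda((0,T);L^q(\Omega))$ with $\frac2\lambda+\frac Nq<1$.

We first prove, in any smooth bounded domain and without a priori bounds, that the whole family converges during the entire lifespan of the limit solution, with optimal rates for the density. We then determine all exponents for which the conditional theorem is true when $N\ge2$. It holds if and only if $\frac2\lambda+\frac Nq\le1$, with the single exception of $(\lambda,q)=(\infty,N)$ for $N\ge3$. At that endpoint it holds whenever the damping in the source is at most quadratic, and it fails in general.

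## 1 Introduction

**Keller–Segel systems with rapidly diffusing signals.** When a chemoattractant diffuses much faster than the cells producing it, its equation is commonly replaced by an elliptic one. In the whole space this step was justified for small data in [18, 1, 13]. Kurokiba and Ogawa [11] treated large data in scaling-critical spaces, together with the initial layer, and fractional diffusion is considered in [6]. Fluid-free systems in bounded domains were studied by Mizukami [16] and Freitag [8].

The general result from which we start is due to Wang, Winkler and Xiang [21] and is recalled below. Later, Li and Xiang [14] and Li, Xiang and Zhou [15] obtained algebraic rates for the whole family in two- and three-dimensional fluid models under a volume-filling assumption. Rates and initial layers for particular fluid-free systems were derived in [19, 4]. These works rely on features of the respective model that provide bounds independent of the relaxation time.

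**Problem setting and main objectives.** Let $\Omega\subset\mathbb R^N$ be a bounded domain with smooth boundary. For $\varepsilon\ge0$ we consider

$$
\begin{cases}
n_{\varepsilon t}+u_\varepsilon\cdot\nabla n_\varepsilon=\Delta n_\varepsilon-\nabla\cdot\big(n_\varepsilon S(x,n_\varepsilon,c_\varepsilon)\nabla c_\varepsilon\big)+f(x,n_\varepsilon,c_\varepsilon),\\
\varepsilon c_{\varepsilon t}+u_\varepsilon\cdot\nabla c_\varepsilon=\Delta c_\varepsilon-c_\varepsilon+n_\varepsilon,\\
u_{\varepsilon t}+\kappa(u_\varepsilon\cdot\nabla)u_\varepsilon=\Delta u_\varepsilon+\nabla P_\varepsilon+n_\varepsilon\nabla\phi,\qquad\nabla\cdot u_\varepsilon=0,\\
(\nabla n_\varepsilon-n_\varepsilon S\nabla c_\varepsilon)\cdot\nu=\partial_\nu c_\varepsilon=0,\quad u_\varepsilon=0\quad\text{on }\partial\Omega,\\
(n_\varepsilon,c_\varepsilon,u_\varepsilon)|_{t=0}=(n_0,c_0,u_0).
\end{cases}\tag{1.1}
$$

For $\varepsilon=0$ the initial condition for the signal is dropped, and the solution is denoted by $(n,c,u)$. As in [21], we assume throughout that

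$$
f\in C^1(\overline\Omega\times[0,\infty)^2),\qquad f_0(n)\le f(x,n,c)\le K_f(n+1)\tag{1.2}
$$

with some nonincreasing $f_0$ satisfying $f_0(0)\ge0$, and that

$$
S\in C^2(\overline\Omega\times[0,\infty)^2;\mathbb R^{N\times N})\ \text{is bounded},\qquad\kappa\in\mathbb R,\qquad\phi\in W^{2,\infty}(\Omega).\tag{1.3}
$$

The data $n_0,c_0\in W^{1,\infty}(\Omega)$ are nonnegative, and $u_0\in W^{2,\infty}(\Omega;\mathbb R^N)$ is solenoidal and vanishes on $\partial\Omega$. We write $T_\varepsilon\in(0,\infty]$ for the maximal existence time (Lemma 2.2). In particular, $T_0$ is the lifespan of the parabolic-elliptic problem.

Theorem 1.1 of [21] concerns convex $\Omega$ and a sequence $\varepsilon_j\searrow0$ with $T_{\varepsilon_j}\ge T$. It assumes that

$$
\sup_j\|\nabla c_{\varepsilon_j}\|_{L^\lambda((0,T);L^q(\Omega))}<\infty\tag{1.4}
$$

with $\frac2\lambda+\frac Nq<1$, and that $(u_{\varepsilon_j})$ is bounded in $L^\infty((0,T);L^r(\Omega))$ for some $r>\max\{2,N\}$. It concludes that a subsequence converges to a classical solution of the limit problem, with $n_\varepsilon\to n$ uniformly in $\overline\Omega\times[0,T]$. We ask when such a bound is needed, how fast the convergence is, and exactly which pairs $(\lambda,q)$ are admissible.

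**Main results I. Convergence throughout the lifespan of the limit solution.** Before $T_0$, no hypothesis is required. Put

$$
\beta:=\|c_0-c(\cdot,0)\|_{W^{1,\infty}(\Omega)},\qquad R_\varepsilon(t):=\varepsilon+\frac{\beta\varepsilon}{\sqrt{t+\varepsilon}}.
$$

**Theorem 1.1.** *Let $N\ge1$ and $T\in(0,T_0)$. There are $\varepsilon_0>0$ and $C>0$ such that for all $\varepsilon\in(0,\varepsilon_0)$ we have $T_\varepsilon>T$ and, for all $t\in(0,T]$,*

$$
\begin{aligned}
\|n_\varepsilon(t)-n(t)\|_{L^\infty(\Omega)}&\le CR_\varepsilon(t),\\
\|c_\varepsilon(t)-c(t)\|_{W^{1,\infty}(\Omega)}&\le CR_\varepsilon(t)+C\beta e^{-t/\varepsilon},\\
\|u_\varepsilon(t)-u(t)\|_{L^\infty(\Omega)}&\le C\varepsilon.
\end{aligned}\tag{1.5}
$$

*Moreover, $n_\varepsilon\rightharpoonup n$ in $L^2((0,T);W^{1,2}(\Omega))$ and $u_\varepsilon\to u$ in $C^{2,1}_{loc}(\overline\Omega\times(0,T])$.*

The density error is thus $O(\varepsilon)$ at positive times and $O(\sqrt\varepsilon)$ uniformly down to $t=0$. Both orders are attained (Lemma 3.1).

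**Main results II. The full critical line.** It remains to decide when (1.4) forces $T<T_0$.

**Theorem 1.2.** *Let $N\ge2$ and $T\in(0,\infty)$. Let $\varepsilon_j\searrow0$ be such that $T_{\varepsilon_j}\ge T$ and (1.4) holds with $\lambda,q\in[1,\infty]$ satisfying*

$$
\frac2\lambda+\frac Nq\le1.\tag{1.6}
$$

*If $N\ge3$ and $(\lambda,q)=(\infty,N)$, assume also that*

$$
f(x,n,c)\ge-K_f(1+n^2).\tag{1.7}
$$

*If $N\ge3$ and $\kappa\ne0$, assume also that $(u_{\varepsilon_j})$ is bounded in $L^\mu((0,T);L^r(\Omega))$ for some $r>N$ and $\mu$ with $\frac2\mu+\frac Nr\le1$.*

*Then $T<T_0$, so that all conclusions of Theorem 1.1 hold on $[0,T]$.*

Conversely, $T<T_0$ implies all these bounds for small $\varepsilon$, by (1.5). No velocity bound is assumed for Stokes flow or in the plane, and (1.7) covers $f\equiv0$ and logistic sources. If $N=1$, then $u\equiv0$ and $\|c_x\|_{L^\infty}\le2\|n\|_{L^1}$, so the proofs of Lemmas 4.1 and 4.4 give $T_0=\infty$.

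**Main results III. Failure for all other exponents.**

**Theorem 1.3.** *Let $\Omega$ be the unit ball in $\mathbb R^N$, $N\ge2$, and let $\lambda,q\in[1,\infty]$. Suppose that either*

*(a) $\frac2\lambda+\frac Nq>1$, or (b) $N\ge3$ and $(\lambda,q)=(\infty,N)$.*

*Then there exist $T>0$, a source $f$ and a scalar sensitivity $S$ satisfying (1.2) and (1.3), and positive constant data $n_0=c_0$, with the following properties. For $u_0\equiv0$, $\phi\equiv0$ and all small $\varepsilon>0$ we have $T_\varepsilon>T$ and $u_\varepsilon\equiv0$. The gradients $\nabla c_\varepsilon$ are bounded in $L^\lambda((0,T);L^q(\Omega))$, but*

$$
\|n_\varepsilon\|_{L^\infty(\Omega\times(0,T))}\to\infty\qquad\text{as }\varepsilon\searrow0.
$$

*In case (a) one can achieve $|f|\le C(n+1)$.*

Theorems 1.2 and 1.3 together decide every pair $(\lambda,q)$ in every dimension $N\ge2$, both with and without (1.7). The coefficients in Theorem 1.3 are constructed for the purpose, so we make no sharpness claim for the particular model $S\equiv1$, $f\equiv0$. Nor do we treat the endpoint $r=N$ of the Navier–Stokes condition.

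**Key steps in our analysis.** As in [21, 19], we use the equation for $c_\varepsilon-c$, whose source contains $\varepsilon c_t$. Here it enters a continuation argument which itself produces the uniform bounds (Sections 2 and 3). Theorem 1.2 then becomes a regularity criterion for the limit problem alone. For $q>N$ this follows from arguments of Serrin type, cf. [9] (Section 4).

The case $q=N$ (Section 5) is an analogue of the theorem of Escauriaza, Seregin and Šverák [7]. From it we borrow the idea of exploiting smallness on small scales at the final time. Backward uniqueness is replaced by Moser's logarithmic estimate [17]. This is combined with a level-set iteration in the spirit of De Giorgi, using logarithmic test functions of the kind employed for large drifts in [2].

In Section 6 we prescribe a family of trajectories from which both $t$ and $\varepsilon$ can be read off through the values of $(x,n,c)$. We then define $S$ and $f$ so that these trajectories solve (1.1).

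## 2 Linear estimates and local solutions

We write $\|\cdot\|_p$ for the norm in $L^p(\Omega)$, and $\mathcal L$ for $-\Delta+1$ under Neumann conditions. Constants $C$ may change from line to line.

For $1\le p\le q\le\infty$, $\gamma=\frac N2(\frac1p-\frac1q)$ and $t>0$, the Neumann heat semigroup satisfies

$$
\begin{gathered}
\|e^{t\Delta}g\|_q\le C(1+t^{-\gamma})\|g\|_p,\qquad\|e^{t\Delta}g\|_{W^{1,\infty}}\le C\|g\|_{W^{1,\infty}},\\
\|\nabla e^{t\Delta}g\|_q+\|e^{t\Delta}\nabla\cdot g\|_q\le Ct^{-\frac12-\gamma}\|g\|_p.
\end{gathered}\tag{2.1}
$$

These are standard consequences of Gaussian bounds for the kernel and its gradient, cf. [22, 5]. Here $e^{t\Delta}\nabla\cdot$ denotes minus the adjoint of $\nabla e^{t\Delta}$. It acts on arbitrary vector fields and encodes the no-flux condition.

Let $\mathcal A$ be the Stokes operator and $\mathcal P$ the Helmholtz projection. The $L^p$–$L^q$ bounds in (2.1) also hold for $e^{-t\mathcal A}\mathcal P$ if $1<p\le q<\infty$ [9]. By the Gagliardo–Nirenberg inequality, those for $e^{-t\mathcal A}\mathcal P$ and $e^{-t\mathcal A}\mathcal P\nabla\cdot$ extend to $q=\infty$.

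We also use the singular Gronwall lemma [10, Lemma 7.1.1]. On bounded intervals and for $\alpha<1$, it states that $d\le a+Ct^{-\alpha}*d$ implies $d\le a+C't^{-\alpha}*a$ for nonnegative integrable $a,d$. Here $*$ is convolution over $(0,t)$.

In Sections 2 and 3 we fix $p\in(N,\infty)$ and put

$$
\alpha:=\tfrac12+\tfrac N{2p}<1,\qquad k_\varepsilon(t):=\varepsilon^{-1}\big(1+(t/\varepsilon)^{-\alpha}\big)e^{-t/\varepsilon}.
$$

Our first estimate is uniform with respect to the relaxation time.

**Lemma 2.1.** *Let $v$ be continuous, solenoidal and zero on $\partial\Omega$, with $|v|\le M$. Let $\varepsilon z_t+v\cdot\nabla z+\mathcal Lz=g$. If $\varepsilon>0$, then*

$$
\|z(t)\|_{W^{1,\infty}}\le Ce^{-t/\varepsilon}\|z(0)\|_{W^{1,\infty}}+C\,(k_\varepsilon*\|g\|_p)(t).
$$

*If $\varepsilon=0$, then $\|z\|_{W^{2,s}}\le C\|g\|_s$ for $1<s<\infty$. The constants depend only on $\Omega$, $M$ and the exponents.*

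*Proof.* For $\varepsilon>0$, rescale time so that $\varepsilon=1$, and let $\mathcal U(t,s)$ be the evolution operator. By the maximum principle its norm on $L^\infty$ is at most $e^{-(t-s)}$.

For $t-s\le2$, treat $v\cdot\nabla z$ as a source. Then (2.1) and the Gronwall lemma show that $\mathcal U(t,s)$ is bounded on $W^{1,\infty}$ and maps $L^p$ into $W^{1,\infty}$ with norm at most $C(t-s)^{-\alpha}$. For $t-s>2$, use these bounds on unit intervals at both ends, and the $L^\infty$ bound in between. Duhamel's formula now gives the claim.

For $\varepsilon=0$, testing with $|z|^{s-2}z$ gives $\|z\|_s\le\|g\|_s$. Elliptic regularity and interpolation complete the proof. ∎

This allows us to construct solutions for all $\varepsilon\ge0$ in the same way.

**Lemma 2.2.** *For each $\varepsilon\ge0$, (1.1) has a unique maximal classical solution whose three components belong to $C^0(\overline\Omega\times[0,T_\varepsilon))\cap C^{2,1}(\overline\Omega\times(0,T_\varepsilon))$. Its first two components are nonnegative, and $c_\varepsilon\in L^\infty_{loc}([0,T_\varepsilon);W^{1,\infty}(\Omega))$. If $T_\varepsilon<\infty$, then*

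$$
\limsup_{t\nearrow T_\varepsilon}\big(\|n_\varepsilon(t)\|_\infty+\|u_\varepsilon(t)\|_\infty\big)=\infty.\tag{2.2}
$$

*Moreover, $\int_\Omega n_\varepsilon$ is bounded on bounded time intervals, and for $m\ge2$,*

$$
\frac d{dt}\int_\Omega n_\varepsilon^m+\|\nabla n_\varepsilon^{m/2}\|_2^2\le C\int_\Omega n_\varepsilon^m|\nabla c_\varepsilon|^2+C\int_\Omega n_\varepsilon^m+C.\tag{2.3}
$$

*Proof.* We omit the index and evaluate $S$ and $f$ at $(x,n_+,c_+)$. By Lemma 2.1, applied to solutions and to their differences, the second equation defines a map $(n,u)\mapsto c$. This map is Lipschitz on bounded sets of continuous functions, with values in $L^\infty((0,T);W^{1,\infty})$. By (2.1), the contraction principle therefore applies to

$$
\begin{aligned}
n(t)&=e^{t\Delta}n_0+\int_0^te^{(t-s)\Delta}\big[f-\nabla\cdot(nS\nabla c+nu)\big]\,ds,\\
u(t)&=e^{-t\mathcal A}u_0+\int_0^te^{-(t-s)\mathcal A}\mathcal P\big[n\nabla\phi-\kappa\nabla\cdot(u\otimes u)\big]\,ds.
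\end{aligned}\tag{2.4}
$$

This yields existence, uniqueness and (2.2). Since $f(x,0,c)\ge0$, testing with $n_-$ gives $n\ge0$, and hence $c\ge0$.

For $t>0$, (2.4) shows that $n$ and $u$ are Hölder continuous. Schauder theory [20, 12] gives Hölder continuity of $u_t$, $D^2u$ and $D^2c$. Then $\nabla n$ is Hölder continuous by [23], and the linear theory for oblique boundary conditions [12] gives $n\in C^{2,1}$. For $\varepsilon=0$, the time regularity of $c$ needed in these steps is inherited from $n$ and $u$ by applying elliptic estimates to differences.

The last two assertions follow by testing the first equation with $1$ and with $n^{m-1}$. ∎

The source term in the error equation is controlled up to the initial time.

**Lemma 2.3.** *If $T<T_0$, then $\sup_{0<t\le T}\|c_t(t)\|_p<\infty$.*

*Proof.* By (2.4) and the Gronwall lemma, $u$ is bounded in $W^{1,p}$. Hence (2.4) gives $n\in C^\theta([0,T];L^p)$ and $u\in C^\theta([0,T];W^{1,p})$ for some $\theta>0$. The forcing $\mathcal P[n\nabla\phi-\kappa(u\cdot\nabla)u]$ is thus Hölder continuous with values in $L^p$. Since $u_0\in D(\mathcal A)$, it follows that $u\in C^1([0,T];L^p)$ [24, Theorem 4.3.5].

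For $t>0$ we have $\mathcal Lc_t+u\cdot\nabla c_t=n_t-u_t\cdot\nabla c$. Given $g\in L^{p'}$, solve $\mathcal L\psi-u\cdot\nabla\psi=g$. Then

$$
\int_\Omega c_tg=\int_\Omega n\Delta\psi+\int_\Omega n(S\nabla c+u)\cdot\nabla\psi+\int_\Omega(f-u_t\cdot\nabla c)\psi\le C\|\psi\|_{W^{2,p'}}\le C\|g\|_{p'}.\qquad∎
$$

## 3 Error estimates. Proof of Theorem 1.1

*Proof of Theorem 1.1.* Let $\varepsilon\in(0,1)$, $z:=c_\varepsilon-c$ and $d:=\|n_\varepsilon-n\|_\infty+\|u_\varepsilon-u\|_\infty$. We work on the largest interval $[0,t_\varepsilon)\subset[0,\min\{T,T_\varepsilon\})$ on which $d\le1$. There, Lemma 2.1 bounds $c_\varepsilon$ in $W^{1,\infty}$ independently of $\varepsilon$. Since

$$
\varepsilon z_t+u_\varepsilon\cdot\nabla z+\mathcal Lz=(n_\varepsilon-n)-(u_\varepsilon-u)\cdot\nabla c-\varepsilon c_t,
$$

Lemmas 2.1 and 2.3 give

$$
\|z(t)\|_{W^{1,\infty}}\le C\big(\beta e^{-t/\varepsilon}+\varepsilon+(k_\varepsilon*d)(t)\big).\tag{3.1}
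$$

The functions $S$ and $f$ are Lipschitz on bounded sets. Subtracting the two versions of (2.4) therefore yields

$$
d\le Ct^{-\alpha}*d+Ct^{-1/2}*\|z\|_{W^{1,\infty}}.\tag{3.2}
$$

We have $\|k_\varepsilon\|_{L^1(0,\infty)}\le C$ and $k_\varepsilon(t)\le C/t$. Splitting integrals at $t/2$, and distinguishing $t\le\varepsilon$ from $t>\varepsilon$, we find that on $(0,T)$

$$
t^{-1/2}*k_\varepsilon\le Ct^{-1/2},\qquad t^{-1/2}*e^{-t/\varepsilon}\le\frac{C\varepsilon}{\sqrt{t+\varepsilon}},\qquad(t^{-\alpha}+k_\varepsilon)*R_\varepsilon\le CR_\varepsilon.
$$

Inserting (3.1) into (3.2) thus gives $d\le CR_\varepsilon+Ct^{-\alpha}*d$, whence $d\le CR_\varepsilon\le C\sqrt\varepsilon$. For small $\varepsilon$ this is below $\frac12$. Hence $t_\varepsilon=\min\{T,T_\varepsilon\}$, and (2.2) shows that $T_\varepsilon>T$. The first two estimates in (1.5) follow.

For the third, (2.4) gives

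$$
\|u_\varepsilon-u\|_\infty\le Ct^{-\alpha}*\|u_\varepsilon-u\|_\infty+Ct^{-N/(2p)}*R_\varepsilon.
$$

The last term is at most $C\varepsilon$ because $\frac N{2p}<\frac12$, so the Gronwall lemma applies.

Finally, (2.3) with $m=2$ bounds $n_\varepsilon$ in $L^2((0,T);W^{1,2})$. Away from $t=0$, (2.4) bounds $n_\varepsilon$ in a Hölder space, and then [20] bounds $u_\varepsilon$ in $C^{2+\theta,1+\theta/2}$. The remaining statements follow by compactness. ∎

The loss of half an order near $t=0$ does occur, and it can be caused by rotational flux at the boundary.

**Lemma 3.1.** *In general, the order $\varepsilon$ of $n_\varepsilon-n$ and $c_\varepsilon-c$ at positive times cannot be improved. The same is true of the order $\sqrt\varepsilon$ of $n_\varepsilon-n$ in $L^\infty(\Omega\times(0,T))$.*

*Proof.* Let $u_0\equiv0$ and $\phi\equiv0$. First take $n_0=c_0=1$, $S=0$, and a bounded nonnegative $f$ which equals $c$ for $c\le3$. For $t\le1$ we then have $\varepsilon n_\varepsilon''+n_\varepsilon'=n_\varepsilon$ and $c_\varepsilon=n_\varepsilon'$. Thus $n_\varepsilon-n=-\varepsilon te^t+o(\varepsilon)$ and $c_\varepsilon-c=-\varepsilon(1+t)e^t+o(\varepsilon)$ for $t\in(0,1]$.

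Next let $\Omega$ be the unit disc, $S$ the rotation by $\frac\pi2$, $f=0$, $n_0=1$ and $c_0=1+\psi$. Here $\psi$ is a Neumann eigenfunction with eigenvalue $\mu$, nonconstant on $\partial\Omega$, with $|\psi|\le1$. Then $n\equiv c\equiv1$. By (1.5) and Lemma 2.1,

$$
\nabla c_\varepsilon=e^{-(1+\mu)t/\varepsilon}\nabla\psi+O(\sqrt\varepsilon).
$$

Let $g:=S\nabla\psi\cdot\nu\not\equiv0$ on $\partial\Omega$, and put $\varphi:=g(x/|x|)\,\chi((1-|x|)/\sqrt\varepsilon)$, where $\chi$ is a cut-off equal to $1$ near $0$. Since $\nabla\cdot(S\nabla\psi)=0$ and $\|\nabla\varphi\|_1\le C$,

$$
\int_\Omega(n_\varepsilon(\varepsilon)-1)\varphi-\int_0^\varepsilon\!\!\int_\Omega(n_\varepsilon-1)\Delta\varphi=\varepsilon\,\frac{1-e^{-1-\mu}}{1+\mu}\int_{\partial\Omega}g^2+O(\varepsilon^{3/2}).
$$

As $\|\varphi\|_1+\varepsilon\|\Delta\varphi\|_1\le C\sqrt\varepsilon$, we obtain $\sup_{t\le\varepsilon}\|n_\varepsilon(t)-1\|_\infty\ge\sqrt\varepsilon/C$. ∎

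## 4 Reduction to the limit problem. The case $q>N$

In Sections 4 and 5 we assume the hypotheses of Theorem 1.2 and suppose, for contradiction, that $T_0\le T$. By Theorem 1.1 and Fatou's lemma, $\nabla c\in L^\lambda((0,T_0);L^q(\Omega))$. Likewise $u\in L^\mu((0,T_0);L^r(\Omega))$ if $N\ge3$ and $\kappa\ne0$. All bounds below are uniform in $t\in(0,T_0)$.

Since the velocity does not appear in (2.3), the density can be estimated first.

**Lemma 4.1.** *If $q>N$, then $n$ is bounded in $L^m(\Omega)$ for every $m<\infty$.*

*Proof.* Put $v=n^{m/2}$. The Hölder, Gagliardo–Nirenberg and Young inequalities give

$$
C\int_\Omega v^2|\nabla c|^2\le C\|\nabla c\|_q^2\|v\|_{W^{1,2}}^{2N/q}\|v\|_2^{2-2N/q}\le\|\nabla v\|_2^2+C\big(1+\|\nabla c\|_q^{2/(1-N/q)}\big)\|v\|_2^2.
$$

By (1.6), the last coefficient is integrable in time. The claim follows from (2.3). ∎

The next inequality remains available at the endpoint. Let $N':=\frac N{N-1}$.

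**Lemma 4.2.** *For each $s\in(N,\infty)$ there is $C>0$ such that*

$$
\Big|\int_\Omega n\psi\Big|\le C(1+\|u\|_s)\|\psi\|_{W^{1,N'}}\qquad\text{for all }\psi\in W^{1,N'}(\Omega).\tag{4.1}
$$

*Proof.* For $q>N$ this follows from Lemma 4.1. If $q=N$, then $\lambda=\infty$, and $c$ is bounded in $W^{1,N}$ because $\int_\Omega c=\int_\Omega n$. We use

$$
\int_\Omega n\psi=\int_\Omega\nabla c\cdot\nabla\psi+\int_\Omega(c+u\cdot\nabla c)\psi\tag{4.2}
$$

and the embedding $W^{1,N'}\hookrightarrow L^m$ for $\frac1m=1-\frac1N-\frac1s$. ∎

This suffices to control the fluid.

**Lemma 4.3.** *The velocity $u$ is bounded in $L^s(\Omega)$ for every $s<\infty$.*

*Proof.* If $N=2$, then (4.1) and Ladyzhenskaya's inequality give

$$
\frac12\frac d{dt}\|u\|_2^2+\|\nabla u\|_2^2\le C(1+\|u\|_4)\|\nabla u\|_2\le\frac12\|\nabla u\|_2^2+C\|u\|_2^2+C,
$$

so that $u\in L^4(\Omega\times(0,T_0))$. In all cases we may therefore assume that either $\kappa=0$, or $u\in L^\mu((0,T_0);L^r)$ with $\frac2\mu+\frac Nr=1$ and $\mu<\infty$.

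Fix $s>N$ and let $U:=\|u\|_s$. By (4.1) and duality,

$$
\|e^{-t\mathcal A}\mathcal P(n\nabla\phi)\|_s\le Ct^{-1+\frac N{2s}}(1+U).
$$

Thus (2.4) yields

$$
U\le C+C|\kappa|\,t^{-\frac12-\frac N{2r}}*(\|u\|_rU)+Ct^{-1+\frac N{2s}}*U,\tag{4.3}
$$

where $\frac12+\frac N{2r}=1-\frac1\mu$. For large finite $m$ and $t_1<t_2<T_0$, the Hardy–Littlewood–Sobolev and Young inequalities imply

$$
\|U\|_{L^m(t_1,t_2)}\le C(t_1)+C\Big(|\kappa|\,\|u\|_{L^\mu((t_1,T_0);L^r)}+(T_0-t_1)^{\frac N{2s}}\Big)\|U\|_{L^m(t_1,t_2)}.
$$

Taking $t_1$ close to $T_0$ gives $U\in L^m(0,T_0)$ for all finite $m$. Now (4.3) also holds with $s$ in place of $r$, and Hölder's inequality shows that $U$ is bounded. ∎

The following observation completes the case $q>N$, and identifies what must be proved when $q=N$.

**Lemma 4.4.** *The density $n$ cannot be bounded in $L^m(\Omega)$ for any $m>N$.*

*Proof.* Otherwise, (2.4) and Lemma 4.3 bound $u$ in $L^\infty$, and Lemma 2.1 bounds $c$ in $W^{1,\infty}$. The flux $nS\nabla c+nu$ is then bounded in $L^m$. By (2.4), (2.1) and $f\le K_f(n+1)$, the function $n$ is bounded. This contradicts (2.2). ∎

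## 5 The endpoint $(\lambda,q)=(\infty,N)$. Proof of Theorem 1.2

Now $c$ is bounded in $W^{1,N}$, and Lemmas 4.2 and 4.3 give

$$
\Big|\int_\Omega n\psi\Big|\le C\|\psi\|_{W^{1,N'}},\qquad\|u\cdot\nabla c\|_s\le C(s)\quad\text{for }s<N.\tag{5.1}
$$

In this section, balls are centred in $\overline\Omega$ and intersected with $\Omega$. A cut-off for $B_r$ is a function $\varphi$ which equals $1$ on $B_r$, vanishes outside $B_{2r}$, and satisfies $0\le\varphi\le1$ and $|\nabla\varphi|\le2/r$. When covering $\Omega$ by balls $B_r$, we choose them so that the doubled balls have bounded overlap.

### 5.1 The planar case

Here the familiar argument based on small local mass applies, cf. [25].

**Lemma 5.1.** *If $N=2$, then $n$ is bounded in $L^3(\Omega)$.*

*Proof.* Logarithmic cut-offs in (5.1) show that $\eta(r):=\sup_{t,B_{2r}}\int_{B_{2r}}n\to0$ as $r\to0$. Apply the embedding $W^{1,1}\hookrightarrow L^2$ to $\varphi n^2$ and sum over a covering. This gives

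$$
\int_\Omega n^4\le C\eta(r)\Big(\|\nabla n^{3/2}\|_2^2+r^{-2}\int_\Omega n^3\Big).
$$

Elliptic regularity and (5.1) yield

$$
\|\nabla c\|_8^2\le C\|n\|_{8/5}^2+C\le C\|n\|_1\|n\|_4+C,
$$

so that $\int_\Omega n^3|\nabla c|^2\le C\int_\Omega n^4+C$. For small $r$, the claim follows from (2.3) with $m=3$. ∎

### 5.2 Level-set estimates for $N\ge3$

For $k\ge1$ we put

$$
E_k:=\{n>k\},\quad X_k:=\int_{E_k}n,\quad w:=\big(\ln\tfrac nk\big)_+,\quad Y_k:=\int_\Omega(e^w-1-w).
$$

Elementary inequalities give

$$
\tfrac14X_{4k}\le kY_k\le\min\Big\{X_k,\ \tfrac12\int_\Omega nw^2\Big\},\qquad k|E_k|\le X_k.\tag{5.2}
$$

The first lemma contains the basic energy inequality.

**Lemma 5.2.** *There are $k_0\ge\|n_0\|_\infty$ and $C>0$ such that for $k\ge k_0$,*

$$
\int_\Omega nw^2\le C\|\nabla w\|_2^2,\qquad Y_k'+\frac14\|\nabla w\|_2^2\le C\int_{E_k}(|\nabla c|^2+1).\tag{5.3}
$$

*Proof.* For large $k$ the mass bound gives $|E_k|\le\frac12|\Omega|$, and hence $\|w\|_{2N/(N-2)}\le C\|\nabla w\|_2$. It follows that $\|w^2\|_{W^{1,N'}}\le C\|\nabla w\|_2^2$, and (5.1) yields the first inequality.

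Testing the equation for $n$ with $(\frac1k-\frac1n)_+$, we obtain

$$
Y_k'+\|\nabla w\|_2^2=\int_\Omega\nabla w\cdot S\nabla c+\int_\Omega\Big(\frac1k-\frac1n\Big)_+f.
$$

The last term is at most $2K_f\int_\Omega(e^w-1)\le CY_k+C|E_k|$. Since $Y_k\le Ck^{-1}\|\nabla w\|_2^2$, the term $CY_k$ is absorbed for large $k$. Young's inequality completes the proof. ∎

A first consequence is a bound in weak $L^{N/2}$.

**Lemma 5.3.** *We have $X_k\le Ck^{1-N/2}$ for $k\ge1$, and $|\{n>l\}|\le Cl^{-N/2}$ for $l>0$.*

*Proof.* For $k\ge k_0$, (5.2), (5.3) and Hölder's inequality give $Y_k'+kY_k/C\le C|E_k|^{1-2/N}$, and $Y_k(0)=0$. Hence $X_{4k}\le C\sup_t|E_k|^{1-2/N}$. The finite numbers $y_k:=k^{N/2-1}\sup_tX_k$ therefore satisfy $y_{4k}\le Cy_k^{1-2/N}$. Thus $(y_{4^jk_0})_j$ is bounded, and both claims follow by monotonicity and the mass bound. ∎

With this information the right-hand side in (5.3) becomes linear in $X_k$.

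**Lemma 5.4.** *For $k\ge k_0$ we have $\int_{E_k}(|\nabla c|^2+1)\le C(X_k+k^{-N})$.*

*Proof.* Write $c=c_1+c_2+c_3$, where

$$
\mathcal Lc_1=n\mathbf 1_{\{n\le k\}},\qquad\mathcal Lc_2=n\mathbf 1_{E_k},\qquad\mathcal Lc_3=-u\cdot\nabla c.
$$

By Lemma 5.3, $\|\mathcal Lc_1\|_{3N/4}\le Ck^{1/3}$. The formula $\mathcal L^{-1}=\int_0^\infty e^{-s}e^{s\Delta}ds$ and (2.1) therefore give

$$
\|\nabla c_1\|_\infty\le C\int_0^{1/k}ks^{-1/2}\,ds+C\int_{1/k}^\infty k^{1/3}s^{-7/6}\,ds\le C\sqrt k.
$$

Next let $m=\frac{2N}{N+2}\in(1,\frac N2)$. Lemma 5.3 shows that $\int_{E_k}n^m\le l^{m-1}X_k+Cl^{m-N/2}$ for all $l>0$. Choosing $l^{1-N/2}=X_k$, we obtain

$$
\|\nabla c_2\|_2^2\le C\|n\mathbf 1_{E_k}\|_m^2\le CX_k.
$$

Finally, (5.1) and elliptic regularity bound $\nabla c_3$ in $L^{2N+2}$, and $|\nabla c_3|^2\le k+k^{-N}|\nabla c_3|^{2N+2}$. The claim follows because $k|E_k|\le X_k$. ∎

We call the level $k$ *$\theta$-sparse* at time $t$ if $|E_k(t)\cap B_r|\le\theta r^N$ for all balls of radius $r=k^{-1/2}$. Above a sparse level, mass decays quickly.

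**Lemma 5.5.** *For every $\delta>0$ there is $\theta(\delta)>0$ with the following property. If $k\ge k_0$ is $\theta(\delta)$-sparse throughout $[t_1,T_0)$, then*

$$
X_{4k}(t)\le\delta\Big(\sup_{[t_1,T_0)}X_k+k^{-N}\Big)\qquad\text{for }t\in[t_1+\tfrac1k,T_0).
$$

*Proof.* The Hölder and Sobolev inequalities, applied to $\varphi w$, give

$$
\int_{B_r}w^2\le C\theta^{2/N}\int_{B_{2r}}(r^2|\nabla w|^2+w^2).
$$

Summing over a covering, we obtain $k\|w\|_2^2\le C\theta^{2/N}\|\nabla w\|_2^2$ for small $\theta$. Splitting the integral $Y_k$ at $w=H$ and using (5.3), we find

$$
kY_k\le e^Hk\|w\|_2^2+H^{-2}\int_\Omega nw^2\le C(e^H\theta^{2/N}+H^{-2})\|\nabla w\|_2^2.
$$

Given $\Lambda>0$, we choose $H$ large and then $\theta$ small. Then (5.3) and Lemma 5.4 yield

$$
Y_k'+\Lambda kY_k\le C(X_k+k^{-N}),
$$

with $C$ independent of $\Lambda$. For $t\ge t_1+\frac1k$ it follows that

$$
kY_k(t)\le e^{-\Lambda}X_k(t_1)+C\Lambda^{-1}\Big(\sup_{[t_1,T_0)}X_k+k^{-N}\Big).
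$$

In view of (5.2), it suffices to take $\Lambda$ large. ∎

### 5.3 Sparseness near the final time

The following lemma is the only place where (1.7) is used.

**Lemma 5.6.** *For every $\theta>0$, all sufficiently large levels $k$ are $\theta$-sparse throughout $[T_0-\frac2k,T_0)$.*

*Proof.* Choose $t_i\nearrow T_0$ such that $\nabla c(t_i)\rightharpoonup V$ in $L^N$. Let $r=k^{-1/2}$, and let $\varphi$ be a cut-off for $B_r$. By (4.2) and (5.1),

$$
\int_\Omega\varphi^2n(t)\le Cr^{N-2},\qquad\limsup_{i\to\infty}\int_\Omega\varphi^2n(t_i)\le\omega(r)r^{N-2}.\tag{5.4}
$$

Here $\omega(r):=C\sup_{B_{2r}}\|V\|_{L^N(B_{2r})}+Cr^{1/2}$ tends to $0$ as $r\to0$.

Let $\delta\in(0,1)$ and $\delta k^2\ge1$. Put $G:=\ln(1+\frac n{\delta k})$ and $b:=S\nabla c+u$, and note that $b$ is bounded in $L^N$. Testing the equation for $n$ with $\varphi^2/(n+\delta k)$ gives

$$
\frac d{dt}\int_\Omega\varphi^2G=\int_\Omega\Big(\nabla G-\frac{nb}{n+\delta k}\Big)\cdot(\varphi^2\nabla G-2\varphi\nabla\varphi)+\int_\Omega\frac{\varphi^2f}{n+\delta k}.
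$$

By Young's inequality, (1.7) and (5.4), the right-hand side is at least

$$
-C\int_\Omega(|\nabla\varphi|^2+\varphi^2|b|^2)-K_f\int_\Omega\varphi^2\Big(n+\frac1{\delta k}\Big)\ge-Cr^{N-2},
$$

where $C$ is independent of $\delta$. Integrate from $t\ge T_0-2r^2$ to $t_i$, use $G\le\frac n{\delta k}$ at time $t_i$, and let $i\to\infty$. This gives

$$
|E_k(t)\cap B_r|\ln\frac1\delta\le\Big(C+\frac{\omega(r)}\delta\Big)r^N.
$$

We choose $\delta$ small and then $k$ large. ∎

*Proof of Theorem 1.2.* By Lemmas 4.1, 4.4 and 5.1, only the case $q=N\ge3$ remains. Let $\theta_1:=\theta(\frac12\,4^{-N})$ be as in Lemma 5.5. For large $k_*$, put

$$
k_j:=4^jk_*,\qquad t_j:=T_0-\frac2{k_*}+\sum_{0\le i<j}\frac1{k_i}<T_0-\frac2{3k_*}.
$$

We claim that

$$
X_{k_j}\le\theta_1k_1^{1+N/2}k_j^{-N}\qquad\text{on }[t_j,T_0)\text{ for all }j\ge1.\tag{5.5}
$$

For $j=1$, apply Lemma 5.5 at level $k_*$, with $\delta$ small compared with $\theta_1$, and use Lemma 5.3. The required sparseness is provided by Lemma 5.6 if $k_*$ is large. We may also assume $\theta_1k_1^{1+N/2}\ge1$.

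If (5.5) holds for some $j$, then $|E_{k_j}|\le\theta_1k_j^{-N/2}$ on $[t_j,T_0)$. Hence $k_j$ is $\theta_1$-sparse there, and Lemma 5.5 yields (5.5) for $j+1$.

Consequently $|E_k|\le Ck^{-N-1}$ near $T_0$, so that $n$ is bounded in $L^{N+1/2}$. This contradicts Lemma 4.4. ∎

## 6 Counterexamples. Proof of Theorem 1.3

Let $\Omega$ be the unit ball, $T=5$ and $\tau:=T-t$. All functions of $x$ in this section are radial.

### 6.1 From trajectories to coefficients

For $K\ge1$ and $\varepsilon_0\in(0,1]$, let

$$
Q:=\{(x,t,\varepsilon)\in\overline\Omega\times[0,T]\times[0,\varepsilon_0]:K\varepsilon\le\tau\}\setminus\{(0,T,0)\}.
$$

A *pattern* consists of continuous functions $n^\varepsilon,c^\varepsilon,\sigma,F$ on $Q$ with the following three properties.

**(P1)** For $\tau>0$ they satisfy, classically and with homogeneous Neumann conditions,

$$
\varepsilon c^\varepsilon_t+\mathcal Lc^\varepsilon=n^\varepsilon,\qquad n^\varepsilon_t=\Delta n^\varepsilon-\nabla\cdot(n^\varepsilon\sigma\nabla c^\varepsilon)+F.\tag{6.1}
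$$

Moreover $n^\varepsilon,c^\varepsilon\ge2$, $|\sigma|\le C$, $F\le Cn^\varepsilon$, and $n^\varepsilon\to\infty$ as $(x,t,\varepsilon)\to(0,T,0)$.

**(P2)** There are constants $A$ and $b\ne0$ such that $c^\varepsilon=A+bt$, $n^\varepsilon=A+b(t+\varepsilon)$ and $\sigma=0$ for $t\le4$, while $(c^\varepsilon-A)/b>3$ for $t\ge4$.

**(P3)** Let $\Theta:=(x,n^\varepsilon,c^\varepsilon)$. Each point of $\Theta(Q)$ has a neighbourhood $W$ carrying functions $\sigma_W\in C^2$ and $f_W\in C^1$ such that $\sigma=\sigma_W\circ\Theta$ and $F=f_W\circ\Theta$ on $\Theta^{-1}(W)$.

By (P1), $\Theta$ is proper. Hence, by the inverse function theorem, (P3) holds at every point with a single preimage near which $\Theta$, $\sigma$ are $C^2$, $F$ is $C^1$, and $D\Theta$ is invertible.

A pattern becomes a family of solutions after a delay of $K\varepsilon$.

**Lemma 6.1.** *If a pattern exists for which $\|\nabla c^\varepsilon\|_{L^\lambda((0,T-K\varepsilon);L^q)}$ is bounded, then the conclusion of Theorem 1.3 holds. If $|F|\le Cn^\varepsilon$, then $|f|\le C(n+1)$.*

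*Proof.* For $t\ge2$, define $n_\varepsilon,c_\varepsilon,\sigma,F$ by evaluating the pattern at $(x,t-K\varepsilon,\varepsilon)$. For $t\le3$, put

$$
c_\varepsilon:=A+b\Big(t-K\varepsilon+\zeta(t)\big((K-1)\varepsilon+\varepsilon e^{-t/\varepsilon}\big)\Big),\quad n_\varepsilon:=c_\varepsilon+\varepsilon c_\varepsilon',\quad\sigma:=0,\quad F:=n_\varepsilon',
$$

where $\zeta$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. The two definitions agree on $[2,3]$. Also $n_\varepsilon(0)=c_\varepsilon(0)=A$, and $F=b$ for $t\le1$.

On $[\frac12,3]\times[0,\varepsilon_0]$ the map

$$
(t,\varepsilon)\mapsto(n_\varepsilon-c_\varepsilon,c_\varepsilon)=\big(b\varepsilon+O(\varepsilon^2),\,A+bt+O(\varepsilon)\big)
$$

is smooth, and it is an embedding once $\varepsilon_0$ is small. It follows that the new family also has property (P3). Where $(c-A)/b<\frac34$ we take $\sigma_W=0$ and $f_W=b$. Where $\frac34\le(c-A)/b\le\frac52$ we use this embedding, and elsewhere we use (P3) for the pattern.

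The image $Z$ of the new family is closed, and $Z\cap\{n\le R\}$ is compact for each $R$. Hence $F>-g(n_\varepsilon)$ for some positive, continuous, increasing $g$, which can be taken affine if $|F|\le Cn^\varepsilon$. Shrinking each $W$, we may assume that $n>\frac12$, $|\sigma_W|\le C$ and $-g(n)\le f_W\le Cn$ on $W$.

Glue the $\sigma_W$ and $f_W$ by a partition of unity, using the value $0$ on the complement of $Z$. The resulting $S$ and $f$ satisfy (1.2) and (1.3), with $f_0(n)=-2ng(n)$.

By uniqueness and (2.2), $(n_\varepsilon,c_\varepsilon,0)$ is the solution of (1.1), and $T_\varepsilon>T$ for $\varepsilon>0$. Finally, $n_\varepsilon(0,T)=n^\varepsilon(0,T-K\varepsilon)\to\infty$. ∎

### 6.2 Explicit patterns

Let $K=1$ and $s=|x|^2$. Suppose that $w=w(s,t)$ is of class $C^6$ away from $(0,T)$, up to $\tau=0$, that $w_t$ has one sign, and that $h:=-w_s>0$. Put $m:=-\Delta w=2Nh+4sh_s$ and

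$$
c^\varepsilon:=c:=A+bt+\zeta w,\qquad n^\varepsilon:=\mathcal Lc+\varepsilon c_t,
$$

where $\zeta(x,t)$ is a cut-off equal to $1$ near $(0,T)$ and with small support. Choose $b$ with the sign of $w_t$ and so large in modulus that $c_t/b>0$. In both examples below, $w-\tau(w_t)_-$ is bounded from below and $m\ge0$. For large $A$ we therefore have $c,n^\varepsilon\ge2$, and $n^\varepsilon\ge m+2$ near $(0,T)$.

The value of $c$ determines $t$, and then the value of $n^\varepsilon$ determines $\varepsilon$. Thus $\Theta$ is injective, with Jacobian $\pm c_t^2\ne0$.

Let $\Psi:=n^\varepsilon+c_t$. Near $(0,T)$ we set

$$
\sigma:=\chi\,\frac{\Psi_s}{n^\varepsilon c_s},
$$

with a function $\chi$ specified below, and we cut $\sigma$ off further away. Define $F$ by (6.1). Since $n^\varepsilon\sigma\nabla c=\chi\nabla\Psi$, near $(0,T)$ we have

$$
F=c_t+\varepsilon c_{tt}-(1-\chi)\Delta\Psi+\nabla\chi\cdot\nabla\Psi.\tag{6.2}
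$$

Properties (P2) and (P3) hold, and it remains to check the last three conditions of (P1) near $(0,T)$.

The first profile is a modification of the function $-\ln(|x|^2+\tau)$, which underlies the explicit self-similar solution in [3].

**Lemma 6.2.** *In case (a) there is a pattern as required in Lemma 6.1, with $|F|\le Cn^\varepsilon$.*

*Proof.* For an integer $k\ge6$, let

$$
a:=\tau^{1+1/k},\qquad z:=\frac a{s+a},\qquad\xi:=\frac\tau{s+a},\qquad w:=-\ln(s+a)+\sum_{i=1}^{k-1}\frac{z^i}i.
$$

For $s>0$ we have $w=-\ln s-\sum_{i\ge k}z^i/i$ and $z^k=\tau^{k+1}(s+a)^{-k}$. Hence $w$ is of class $C^k$ up to $\tau=0$. Direct computation gives

$$
h=\frac{1+z+\dots+z^{k-1}}{s+a},\qquad m=(2N-4)h+4k\xi^{k+1},\qquad w_t=\frac{k+1}k\,\xi^k.
$$

Consequently

$$
|m_s|\le Cmh,\qquad|h_t|\le C\xi^kh,\qquad|w_t|+\tau|w_{tt}|\le C\xi^k,\qquad\xi^k\le Cn^\varepsilon.
$$

Take $\chi=1$. Since $\Psi_s=m_s-h-(1+\varepsilon)h_t$, the function $\sigma$ is bounded. By (6.2) and $\varepsilon\le\tau$ we have $|F|\le Cn^\varepsilon$. Also $n^\varepsilon\ge c\to\infty$ at $(0,T)$.

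Finally, $|\nabla w|\le2k(s+a)^{-1/2}$, which is bounded in $L^q$ if $q<N$. If $q\ge N$, we may slightly increase $q$ and assume $q>N$. Then $\|\nabla w\|_q\le Ca^{-\frac12(1-N/q)}$. This belongs to $L^\lambda(0,T)$ once $k$ is so large that $(1+\frac1k)(1-\frac Nq)<\frac2\lambda$. ∎

At the endpoint, strong damping has to remove the mass left behind by the shrinking core. From now on $\rho:=|x|^2+\tau$.

**Lemma 6.3.** *In case (b) with $N\ge4$ there is a pattern as required in Lemma 6.1.*

*Proof.* Take $w:=\tau\rho^{-1}+N\tau\rho^{-1/2}-\rho^{1/2}$. Then $w_t<0$, the functions $w$ and $\tau w_t$ are bounded, and $|w_{tt}|\le C\rho^{-2}$. Moreover,

$$
h=\tau\rho^{-2}+\tfrac N2\tau\rho^{-3/2}+\tfrac12\rho^{-1/2},\qquad m\ge8\tau^2\rho^{-3}+\rho^{-1/2}.
$$

Thus $n^\varepsilon\to\infty$ at $(0,T)$, and $|\nabla w|\le C|x|\tau\rho^{-2}+C$ is bounded in $L^N$.

As $s\to0$ and $\tau/s\to0$, we have, up to a function of $(t,\varepsilon)$,

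$$
\Psi=-(1+\varepsilon)s^{-1}+(2N-6+2\varepsilon)\tau s^{-2}-\tfrac12s^{-1/2}+o(\tau s^{-2}+s^{-1/2}),
$$

and this expansion may be differentiated twice in $s$. Recall that $\Delta s^{-j}=2j(2j+2-N)s^{-j-1}$. Hence, for some large $R$,

$$
\Psi_s>0\quad\text{and}\quad\Delta\Psi\ge\tau s^{-3}\qquad\text{whenever }s\ge R\tau\text{ and }s\text{ is small}.
$$

For $N\ge5$ this comes from the first term of the expansion, and for $N=4$ from the other two.

Let $\chi$ be a smooth nonincreasing function of $s/\tau$, equal to $1$ on $[0,R]$ and to $0$ on $[2R,\infty)$. For $s\le2R\tau$ we have $n^\varepsilon,h\ge1/(C\tau)$ and $|\Psi_s|\le C\tau^{-2}$, so $\sigma$ is bounded. In that region (6.2) gives $F\le C\tau\rho^{-2}\le Cn^\varepsilon$. For small $s\ge2R\tau$ it gives $F\le C\tau s^{-2}-\tau s^{-3}\le0$. ∎

### 6.3 The endpoint in three dimensions

For $N=3$ the core has mass of order $\sqrt\tau$, so that $c$ is not smooth up to $t=T$ even away from the origin. We therefore prescribe the density instead of the signal, and read off time from the density outside the core.

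**Lemma 6.4.** *In case (b) with $N=3$ there is a pattern as required in Lemma 6.1.*

*Proof.* Let $\ell:=\sqrt\tau$, $y:=x/\ell$, $U(y):=(1+|y|^2)^{-2}$ and $\Gamma(x):=\frac1{4\pi|x|}$. In this proof $*$ denotes convolution in $\mathbb R^3$. Put $V:=\Gamma*U$ and $V_2:=\Gamma*(1+|y|^2)^{-7/4}$. Both are positive, with negative radial derivative for $y\ne0$. For $|x|\le\frac12$, the Green function of $\mathcal L$ equals $\Gamma(x-x')+O(1)$.

*Step 1. The limit trajectory.* Let

$$
n:=A-Bt+\zeta\cdot\big(\tau\rho^{-2}+\tau\rho^{-7/4}+\rho^{-1/2}\big),\qquad c:=\mathcal L^{-1}n.
$$

Here $\zeta\ge0$ is a product of cut-offs in $x$ and in $t$, equal to $1$ near $(0,T)$ and supported in $\{|x|<\frac12,\ \tau<\frac12\}$. For small $\tau$ we have $n_t\le-B$ where $|y|\ge2$. Since $\|n_t+B\|_1\le C/\ell$, for bounded $y$ we get

$$
c_t+B=\frac{y\cdot\nabla V}{2\tau}+\tau^{-3/4}\Big(\frac12y\cdot\nabla V_2-\frac14V_2\Big)+O(\tau^{-1/2}).
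$$

For small $\tau$ this is negative where $|y|\le2$, and the maximum principle gives $c_t+B\le0$ in all of $\Omega$. We may thus fix $B>0$ such that $c_t<0$ for all $t<T$. The Green function also shows that $c$ and $\tau c_t$ are bounded, and that for some constant $c_*$,

$$
c=c_*+V(y)+o(1)\qquad\text{as }(x,t)\to(0,T).\tag{6.3}
$$

*Step 2. A transversal direction.* The functions $\ell n_t$ are bounded in $L^1$ and converge weakly to $-\frac12\|U\|_{L^1}\delta_0$. The operator $\mathcal L^{-2}$ is compact from $L^1$ into $C^0(\overline\Omega)$. Hence $-\ell\mathcal L^{-1}c_t$ converges uniformly to a positive continuous function, whose value at $0$ we call $a$.

Choose a smooth radial $\vartheta\ge0$, positive exactly for $|y|<2$, with $\Gamma*\vartheta=a$ on $\{|y|=1\}$. Then $G:=a-\Gamma*\vartheta$ has the sign of $|y|-1$. Put

$$
g_1:=-\ell^{-3}\vartheta(y),\qquad h_1:=\mathcal L^{-1}(g_1-c_t).
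$$

Locally uniformly in $y$, as $\tau\to0$,

$$
\begin{pmatrix}\tau^2n_t&\ell^3g_1\\ \tau c_t&\ell h_1\end{pmatrix}\to\begin{pmatrix}(1-|y|^2)(1+|y|^2)^{-3}&-\vartheta\\ \frac12y\cdot\nabla V&G\end{pmatrix}.\tag{6.4}
$$

The determinant of the limit is a sum of two nonpositive terms that never vanish together, so it is negative. For $|y|\ge2$ and small $\tau$ we have $g_1=0$ and $n_t<0$, and $h_1>0$ by the maximum principle. Hence $n_th_1-c_tg_1<0$ in $\overline\Omega$ for $0<\tau\le2\tau_0$, with some small $\tau_0$.

Let $\chi(t)\in[0,1]$ be smooth, equal to $1$ for $\tau\le\tau_0$ and to $0$ for $\tau\ge2\tau_0$. Put $g:=(1-\chi)c_t+\chi g_1$ and $h:=\chi h_1$. Then $\mathcal Lh=g-c_t$, and

$$
n_th-c_tg=-(1-\chi)c_t^2+\chi(n_th_1-c_tg_1)<0\qquad\text{for all }t<T.\tag{6.5}
$$

*Step 3. The family.* Extend $h$ by zero to negative times, and set

$$
n^\varepsilon:=n+\varepsilon g,\qquad c^\varepsilon:=c+\varepsilon h+\varepsilon^2z,\qquad z(t):=-\int_0^\infty e^{-s\mathcal L}h_t(t-\varepsilon s)\,ds.
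$$

Then $\varepsilon z_t+\mathcal Lz=-h_t$, so the first equation in (6.1) holds. By the integral formula and elliptic regularity, $z$ is smooth in $(x,t,\varepsilon)$ for $\tau>0$ and $\varepsilon\ge0$.

We have $\|\partial_t^{j+1}n\|_1\le C\ell^{-1-2j}$, and $\partial_t^jg_1=O(\ell^{-3-2j})$ is supported in $\{|y|\le2\}$. Hence $\|\partial_t^jh\|_\infty\le C\ell^{-1-2j}$ for $j\le2$. Therefore $|z|\le C\ell^{-3}$ and $|z_t|+|z_\varepsilon|\le C\ell^{-5}$. On $Q$ this gives

$$
|c^\varepsilon-c|\le\frac{C\varepsilon}\ell\le C\sqrt\varepsilon,\qquad|c^\varepsilon_t-c_t|\le\frac C\ell,\qquad|\partial_\varepsilon c^\varepsilon-h|\le\frac C{K\ell},\tag{6.6}
$$

with $C$ independent of $K$ and $\varepsilon_0$. For large $A$ and small $\varepsilon_0$ we thus have $n^\varepsilon,c^\varepsilon\ge2$, and these functions are as in (P2) with $b=-B$. Also $n^\varepsilon\to\infty$ at $(0,T,0)$.

Moreover $-\Delta c^\varepsilon=n^\varepsilon+O(1)$. Radial integration gives $|\nabla c^\varepsilon|\le C(1+\ell/\rho)$, which is bounded in $L^3$. It also gives $-x\cdot\nabla c^\varepsilon\ge|x|^2/(C\tau)$ for bounded $y$ and small $\tau$.

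*Step 4. The functions $\sigma$ and $F$.* Write $(\partial_t-\Delta)(\tau\rho^{-2})=\tau^{-2}P(y)$. Then $|y|^4P\to-1$ as $|y|\to\infty$, and $\int_{\mathbb R^3}P=-\frac12\|U\|_{L^1}<0$. For some $R\ge2$ there is therefore a smooth negative radial function $\widetilde P$ which has the same integral as $P$ and equals $P$ for $|y|\ge R$. The radial field $J$ with $\nabla\cdot J=\widetilde P-P$ is smooth and vanishes for $|y|\ge R$.

For small $\tau$, define $\sigma$ by $n^\varepsilon\sigma\nabla c^\varepsilon=\ell^{-3}J(y)$, and cut it off in time. By Step 3, $\sigma$ is smooth and bounded. Define $F$ by (6.1). Near $(0,T)$,

$$
F=\tau^{-2}\widetilde P(y)+O(\rho^{-7/4})\le-\rho^{-2}/C+C\rho^{-7/4}\le0,
$$

and elsewhere $F$ is bounded. Thus (P1) and (P2) hold.

*Step 5. Verification of (P3).* Consider the relatively open set $\mathcal F:=\{|x|>R\ell,\ \tau<\tau_0\}\subset Q$. On it, $\sigma=0$, $n^\varepsilon=n$ and $F=n_t-\Delta n$. Here $n$ is smooth up to $\tau=0$ and $n_t\le-B$. Hence $F$ is a smooth function of $(x,n)$ on $\mathcal F$, and (P3) holds at points whose entire preimage lies in $\mathcal F$.

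It remains to show that for large $K$ and small $\varepsilon_0$, every point of $Q\setminus\mathcal F$ is a regular point of $\Theta$ and the only preimage of its image. Suppose not. Then, along sequences $K\to\infty$ and $\varepsilon_0\to0$, there are points $(x_i,t_i,\varepsilon_i)\notin\mathcal F$ which are either critical or share their image with a different point $(x_i,t_i',\varepsilon_i')$. In the first case we let the primed and unprimed points coincide. We pass to a subsequence along which $(x_i,t_i)$ converges. By (6.6) and $c_t<0$, the times $t_i'$ and $t_i$ have the same limit.

If this limit is less than $T$, we contradict the inverse function theorem, since (6.5) is the Jacobian at $\varepsilon=0$.

If the limit is $T$, then $|y_i|\le R$, and we may assume that $y_i$ converges. By (6.3) and (6.6), $|y_i'|-|y_i|\to0$. As $\tau n^\varepsilon=U(y)+o(1)$ for bounded $y$, this gives $\tau_i'/\tau_i\to1$.

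Now consider $(\tau_in^\varepsilon,c^\varepsilon)$ at $x_i$ as a function of $(t/\tau_i,\varepsilon/\ell_i)$. By (6.4), (6.6) and $|\varepsilon g_t|\le C\ell^{-3}$, its Jacobian matrix converges to a fixed invertible matrix, uniformly on the segment joining the two points. This excludes both a critical point and two distinct points with the same image. ∎

*Proof of Theorem 1.3.* Combine Lemma 6.1 with Lemma 6.2 in case (a), and with Lemma 6.3 or Lemma 6.4 in case (b). ∎

## References

[1] P. Biler, L. Brandolese, On the parabolic-elliptic limit of the doubly parabolic Keller–Segel system modelling chemotaxis, Studia Math. 193 (2009).

[2] L. Boccardo, Some developments on Dirichlet problems with discontinuous coefficients, Boll. Unione Mat. Ital. (9) 2 (2009).

[3] M. Brenner, P. Constantin, L. Kadanoff, A. Schenkel, S. Venkataramani, Diffusion, attraction and collapse, Nonlinearity 12 (1999).

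[4] L. T. T. Bui, T. K. L. Huynh, B. Q. Tang, B.-N. Tran, Parabolic-elliptic and indirect-direct simplifications in chemotaxis systems driven by indirect signalling, arXiv:2508.01436.

[5] X. Cao, Global bounded solutions of the higher-dimensional Keller–Segel system under smallness conditions in optimal spaces, Discrete Contin. Dyn. Syst. 35 (2015).

[6] C. L. de Andrade, G. Planas, On the parabolic-elliptic limit of the parabolic-parabolic fractional Keller–Segel system, arXiv:2612.07409.

[7] L. Escauriaza, G. Seregin, V. Šverák, $L_{3,\infty}$-solutions of the Navier–Stokes equations and backward uniqueness, Russian Math. Surveys 58 (2003).

[8] M. Freitag, The fast signal diffusion limit in nonlinear chemotaxis systems, Discrete Contin. Dyn. Syst. Ser. B 25 (2020).

[9] Y. Giga, Solutions for semilinear parabolic equations in $L^p$ and regularity of weak solutions of the Navier–Stokes system, J. Differential Equations 62 (1986).

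[10] D. Henry, Geometric Theory of Semilinear Parabolic Equations, Springer, 1981.

[11] M. Kurokiba, T. Ogawa, Singular limit problem for the Keller–Segel system and drift-diffusion system in scaling critical spaces, J. Evol. Equ. 20 (2020).

[12] O. Ladyzhenskaya, V. Solonnikov, N. Ural'tseva, Linear and Quasilinear Equations of Parabolic Type, AMS, 1968.

[13] P. G. Lemarié-Rieusset, Small data in an optimal Banach space for the parabolic-parabolic and parabolic-elliptic Keller–Segel equations in the whole space, Adv. Differential Equations 18 (2013).

[14] M. Li, Z. Xiang, The convergence rate of the fast signal diffusion limit for a Keller–Segel–Stokes system with large initial data, Proc. Roy. Soc. Edinburgh Sect. A 151 (2021).

[15] M. Li, Z. Xiang, G. Zhou, The stability analysis of a 2D Keller–Segel–Navier–Stokes system in fast signal diffusion, European J. Appl. Math. 34 (2023).

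[16] M. Mizukami, The fast signal diffusion limit in a Keller–Segel system, J. Math. Anal. Appl. 472 (2019).

[17] J. Moser, A Harnack inequality for parabolic differential equations, Comm. Pure Appl. Math. 17 (1964).

[18] A. Raczyński, Stability property of the two-dimensional Keller–Segel model, Asymptot. Anal. 61 (2009).

[19] C. Reisch, B.-N. Tran, J. Yang, Rigorous fast signal diffusion limit and convergence rates with the initial layer effect in a competitive chemotaxis system, arXiv:2405.17392.

[20] V. Solonnikov, Schauder estimates for the evolutionary generalized Stokes problem, Amer. Math. Soc. Transl. Ser. 2, 220 (2007).

[21] Y. Wang, M. Winkler, Z. Xiang, The fast signal diffusion limit in Keller–Segel(-fluid) systems, Calc. Var. Partial Differential Equations 58 (2019), 196; arXiv:1805.05263.

[22] M. Winkler, Aggregation vs. global diffusive behavior in the higher-dimensional Keller–Segel model, J. Differential Equations 248 (2010).

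[23] G. Lieberman, Hölder continuity of the gradient of solutions of uniformly parabolic equations with conormal boundary conditions, Ann. Mat. Pura Appl. 148 (1987).

[24] A. Pazy, Semigroups of Linear Operators and Applications to Partial Differential Equations, Springer, 1983.

[25] T. Nagai, T. Senba, T. Suzuki, Chemotactic collapse in a parabolic system of mathematical biology, Hiroshima Math. J. 30 (2000).
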